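\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{prob}{Problem}

\newcommand{\FF}{\mathbb F}
\newcommand{\PG}{\textnormal{PG}}
\newcommand{\AG}{\textnormal{AG}}
\newcommand{\vspan}[1]{\left\langle #1 \right\rangle}

\title{The point sets with the maximum number of nuclei\\ in Desarguesian projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nucleus of a set $B$ of $q+1$ points in $\PG(2,q)$ is a point outside $B$ such that every line through it meets $B$.
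Blokhuis and Wilbrink proved in 1987 that $B$ has at most $q-1$ nuclei, unless it is a line.
We classify the sets attaining this bound, for every prime power $q$.
Such a set consists of $q$ collinear points and one further point, or else $q=5$ and the set forms a Desargues configuration together with its nuclei.
\end{abstract}

\section{Introduction}

Let $B$ be a set of $q+1$ points in $\PG(2,q)$, where $q$ is a power of the prime $p$.
A point $P\notin B$ is a \emph{nucleus} of $B$ if every line through $P$ meets $B$, necessarily in exactly one point.
If $B$ is a line, then all $q^2$ remaining points are nuclei.
Bruen and Thas \cite{BT} and Segre and Korchm\'aros \cite{SK} studied the sets that have all points of a conic among their nuclei, and found only lines.
Blokhuis and Wilbrink showed that the conic plays no role here.

\begin{res}[\cite{BW}]\label{ResBW}
A set of $q+1$ points in $\PG(2,q)$ that is not a line has at most $q-1$ nuclei.
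\end{res}

Two constructions are known to attain this bound.

\begin{constr}\label{ConLine}
Let $\ell$ and $m$ be distinct lines meeting in $Q$, and take a point $P\in m\setminus\{Q\}$.
The nuclei of $B=(\ell\setminus\{Q\})\cup\{P\}$ are the points of $m\setminus\{P,Q\}$.
\end{constr}

\begin{constr}\label{ConDes}
Let $u_1,u_2,u_3$ be a basis of $\FF_5^3$, put $u_4=-u_1-u_2-u_3$, and let $B$ consist of the six points $\vspan{u_i-u_j}$ of $\PG(2,5)$.
Modulo $u_1$, these points have coordinates $(1,0)$, $(0,1)$, $(1,-1)$, $(1,1)$, $(2,1)$, $(1,2)$, no two of which are proportional.
So $\vspan{u_1}$ is a nucleus, and by symmetry so is every $\vspan{u_i}$.
The ten points form a Desargues configuration.
\end{constr}

Whether there are other examples is a long-standing question, see the surveys \cite{Bsurvey,Ball}.
Blokhuis and Mazzocca \cite{BMa,BMb} investigated the case of equality and obtained partial results, but to our knowledge the question has remained open for general $q$.
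We answer it completely.

\begin{thm}\label{ThmMain}
A set of $q+1$ points in $\PG(2,q)$ has exactly $q-1$ nuclei if and only if it arises from Construction~\ref{ConLine}, or $q=5$ and it arises from Construction~\ref{ConDes}.
\end{thm}

One step of the proof resembles an argument from the study of projective geometric codes.
The \emph{feet} of a point $P$ with respect to a point set are those points of the set that are alone on their line through $P$, not counting $P$ itself.
In \cite[Lemma 4.2]{Adr}, Adriaensen presents a lemma of Polverino and Zullo, which generalises one of Blokhuis, Brouwer, and Wilbrink \cite{BBW}.
It states that for $q>2$, the feet of $P$ with respect to the support of a word in the code of points and hyperplanes span a subspace missing $P$.
This is proved by testing the codeword against a function that is linear along a few lines through $P$ and zero elsewhere.

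Our argument has a pencil of planes in place of the lines through $P$.
The nuclei can be lifted to $\AG(3,q)$ so that the directions they determine belong to $B$.
Each secant of $B$ then defines a class of parallel planes.
We test the lifted set against functions that are linear on one of these planes and vanish on the other planes that meet the set.
It follows that the centroids of all plane sections, and in particular the points that are alone in their plane, lie on one line through the origin.
This leaves so few small sections that a counting argument finishes the proof.

\bigskip

Several other ingredients are classical.
The lifting rests on the lemma of Segre and Korchm\'aros \cite{SK}, and lifts of nuclei were studied by Blokhuis and Mazzocca \cite{BMc}.
Our use of lacunary polynomials follows R\'edei \cite{Redei} and Blokhuis \cite{Bblocking}.
The vector $A$ of Lemma~\ref{LmA} is a logarithmic derivation of a line arrangement \cite{OT}, and the determinant in Lemma~\ref{LmThird} is its extactic curve \cite{Per}.
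No knowledge of these notions is needed.

\bigskip

\noindent\textbf{Structure of the paper.}
In Section~\ref{SecPrel} we fix notation and deal with collinear nuclei.
In Section~\ref{SecLift} we lift the nuclei, and attach to $B$ an integer $r$, which we show to be at least $(q+1)/3$.
Section~\ref{SecFeet} contains the argument on centroids and the proof of Theorem~\ref{ThmMain}.
We end with two open problems in Section~\ref{SecConcl}.

\section{Preliminaries}\label{SecPrel}

For a non-zero vector $z\in\FF_q^3$, let $\ell_z$ be the line of $\PG(2,q)$ consisting of the points $\vspan x$ with $x\cdot z=0$.
A line is \emph{external} to $B$ if it misses $B$, and a \emph{secant} if it contains at least two points of $B$.
A \emph{$j$-secant} contains exactly $j$ points of $B$.
Note that external lines and secants contain no nuclei.

We write $S=\FF_q[Z_1,Z_2,Z_3]$, $Z=(Z_1,Z_2,Z_3)$, and $Z^q=(Z_1^q,Z_2^q,Z_3^q)$.
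Homogeneous polynomials are called \emph{forms}, and $\times$ is the usual cross product.
We need two standard facts.

\begin{res}[\cite{Bruen}]\label{ResBruen}
A set of points meeting every line of $\PG(2,q)$ contains a line or has at least $q+\sqrt q+1$ points.
In particular, it contains a line if it has at most $q+2$ points.
\end{res}

\begin{res}[\cite{MR}]\label{ResIdeal}
A form in $S$ that vanishes on all of $\FF_q^3$ belongs to the ideal generated by the three entries of $Z\times Z^q$.
\end{res}

\begin{lm}\label{LmH}
For every non-zero $x\in\FF_q^3$ there is a form $h_x$ of degree $q+1$, not divisible by $x\cdot Z$, such that $Z\times Z^q\equiv h_x\,x \pmod{x\cdot Z}$.
Moreover, $h_x(z)=0$ for all $z\in\FF_q^3$ with $x\cdot z=0$.
\end{lm}

\begin{proof}
As $x\cdot Z^q=(x\cdot Z)^q$, both $Z$ and $Z^q$ are orthogonal to $x$ modulo $x\cdot Z$.
So their cross product is a multiple of $x$ modulo $x\cdot Z$.
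It vanishes at all $z\in\FF_q^3$.
It does not vanish identically modulo $x\cdot Z$, since some $z\in\FF_{q^2}^3$ with $x\cdot z=0$ is not proportional to $z^q$.
\end{proof}

\begin{lm}\label{LmCollinear}
If a set $B$ of $q+1$ points has exactly $q-1$ nuclei, and they lie on a line $m$, then $B$ arises from Construction~\ref{ConLine}.
\end{lm}

\begin{proof}
The line $m$ consists of the nuclei, one point $P\in B$, and one more point $Q$.
A line joining two points of $B\setminus m$ contains no nucleus, so it meets $m$ in $P$ or $Q$.
The sides of a triangle with vertices outside $m$ meet $m$ in three distinct points.
Hence the $q$ points of $B\setminus m$ lie on a line $\ell$.
Since $B$ is not a line, $\ell$ meets $m$ in $Q$.
\end{proof}

\section{Lifting the nuclei}\label{SecLift}

From now on, $B$ is a set of $q+1$ points with exactly $q-1$ nuclei, and \emph{the nuclei are not collinear}.
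Thus $q\geq4$.
The set $B$ is not a line, so it has external lines by Result~\ref{ResBruen}.
We fix a vector $b$ for each point of $B$, identify the point with this vector, and put
\[
 G=\prod_{b\in B} b\cdot Z.
\]

\subsection{Representatives and their moments}

\begin{lm}\label{LmLift}
Every nucleus is spanned by a vector $u$ such that
\begin{equation}\label{EqNorm}
 Z\times Z^q\equiv G\,u \pmod{u\cdot Z}.
\end{equation}
If $u$ and $u'$ are such vectors for distinct nuclei, then $\vspan{u-u'}$ is the point of $B$ on the line joining these nuclei.
\end{lm}

\begin{proof}
Let $\vspan x$ be a nucleus.
Modulo $x\cdot Z$, both $G$ and $h_x$ are non-zero binary forms of degree $q+1$.
Both vanish at the $q+1$ projective points $\vspan z$ for which $\ell_z$ passes through $\vspan x$.
Hence $h_x\equiv\lambda G$ for some $\lambda\in\FF_q^*$, and we take $u=\lambda x$.

Let $\ell_z$ be the line through $\vspan u$ and $\vspan{u'}$.
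Let $b=\alpha u+\beta u'$ be its unique point in $B$, and put $\gamma=\prod_{b'\in B\setminus\{b\}}b'\cdot z\neq0$.
Choose $v,v'\in\FF_q^3$ with $u\cdot v=u'\cdot v'=0$ and $u'\cdot v=u\cdot v'=1$.
Substitute $Z=z+Xv$ in \eqref{EqNorm} and compare the coefficients of $X$.
Doing the same for $u'$ and $v'$, we find
\[
 v\times z=\gamma\beta\,u,\qquad v'\times z=\gamma\alpha\,u'.
\]
Therefore $\gamma\beta=(v\times z)\cdot v'=-(v'\times z)\cdot v=-\gamma\alpha$, so $b=\alpha(u-u')$.
\end{proof}

Let $U$ be the set of these $q-1$ vectors.
We identify each nucleus with its vector in $U$.
By Lemma~\ref{LmLift}, for distinct $u,u'\in U$ and any line $\ell_z$,
\begin{equation}\label{EqSame}
 u\cdot z=u'\cdot z
 \quad\Longleftrightarrow\quad
 \text{the point of $B$ on the line $\vspan{u,u'}$ lies on $\ell_z$.}
\end{equation}

\begin{df}
Let $f\in S$ be a non-zero form of least degree such that $f(z)=0$ whenever $\ell_z$ is external to $B$.
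We denote its degree by $r$, and we define
\[
 R(T,Z)=T\prod_{u\in U}(T-u\cdot Z).
\]
\end{df}

\begin{lm}\label{LmMoments}
We have $2\leq r\leq q-2$, and $R-T^q$ has degree at most $q-r$ in $T$.
Furthermore,
\begin{align}
 \sum_{u\in U}(u\cdot Z)^j\,u&=0 &&\text{for } 0\leq j\leq r-2,\label{EqVec}\\
 \sum_{u\in U}(u\cdot Z)^j&=0 &&\text{for } 1\leq j\leq r-1.\label{EqScal}
\end{align}
\end{lm}

\begin{proof}
External lines exist, so $r\geq1$.
If $r=1$, they all pass through one point $Q$, and $B\cup\{Q\}$ contains a line $\ell$ by Result~\ref{ResBruen}.
Then $B=(\ell\setminus\{Q\})\cup\{P\}$ for some point $P\notin\ell$.
No nucleus lies on $\ell$, so the line joining a nucleus to $Q$ must contain $P$.
This makes the nuclei collinear, a contradiction.

Write $R=T^q+\sum_{j=1}^{q-1}c_jT^{q-j}$, where $c_j\in S$ is a form of degree $j$.
If $\ell_z$ is external, the $q-1$ values $u\cdot z$ are non-zero, and they are distinct by \eqref{EqSame}.
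So $R(T,z)=T^q-T$, and $c_j(z)=0$ for $j\leq q-2$.
By the definition of $r$, we get $c_j=0$ for $j\leq\min\{r-1,q-2\}$.

If $r\geq q-1$, then $R=T^q+c_{q-1}T$ is additive in $T$, so its roots are closed under subtraction.
Then $u-u'\in U$ for distinct $u,u'\in U$, although $\vspan{u-u'}\in B$.
Thus $r\leq q-2$, and $R-T^q$ has degree at most $q-r$ in $T$.

Finally, take the gradient with respect to $Z$, and expand in powers of $T^{-1}$:
\[
 -\frac{\nabla R}{R}=\sum_{u\in U}\frac{u}{T-u\cdot Z}
 =\sum_{j\geq0}T^{-j-1}\sum_{u\in U}(u\cdot Z)^j\,u.
\]
The left-hand side has degree at most $-r$ in $T$, which gives \eqref{EqVec}.
Taking the scalar product with $Z$ gives \eqref{EqScal}.
\end{proof}

\subsection{An interpolating polynomial}

\begin{lm}\label{LmA}
There is a vector $A=(A_1,A_2,A_3)$ of forms of degree $r$ with the following properties.
\begin{enumerate}
 \item The vectors $Z$ and $A$ are linearly independent over the field of fractions of $S$.
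 \item For every $b\in B$ there is a form $\theta_b$ with $b\cdot A=\theta_b\,(b\cdot Z)$.
 \item For every $u\in U$ we have $u\cdot A\equiv f\pmod{u\cdot Z}$.
\end{enumerate}
\end{lm}

\begin{proof}
The form $fG$ vanishes on $\FF_q^3$ and has degree $r+q+1$.
By Result~\ref{ResIdeal}, we can write $fG=(Z\times Z^q)\cdot A$ with $A$ of degree $r$.
Since $fG\neq0$, (1) holds.
Reducing modulo $b\cdot Z$ gives $0\equiv h_b\,(b\cdot A)$, which proves (2).
Reducing modulo $u\cdot Z$ gives $fG\equiv G\,(u\cdot A)$ by \eqref{EqNorm}.
This proves (3), because $u\cdot Z$ does not divide $G$.
\end{proof}

\begin{prop}\label{PropK}
There is a polynomial $K\in S[T]$, homogeneous of degree $r$ in $(T,Z)$, such that
\begin{equation}\label{EqK}
 K(u\cdot Z,Z)=u\cdot A\qquad\text{for all }u\in U.
\end{equation}
Moreover, suppose that a line through $b\in B$ contains exactly $k\geq1$ nuclei, and that $u_0$ is one of them.
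Then $(T-u_0\cdot Z)^{k-1}$ divides $\partial K/\partial T-\theta_b$ modulo $b\cdot Z$.
\end{prop}

\begin{proof}
Define $K$ by Lagrange interpolation:
\[
 K=\sum_{u\in U}(u\cdot A)\prod_{u'\in U\setminus\{u\}}\frac{T-u'\cdot Z}{(u-u')\cdot Z}.
\]
This is homogeneous of degree $r$ and satisfies \eqref{EqK}.
By Lemma~\ref{LmLift}, the only possible irreducible factors in the denominators of its coefficients are the forms $b\cdot Z$ with $b\in B$.
Fix $b$, and let $\mathcal O$ be the localisation of $S$ at the prime ideal $(b\cdot Z)$.
To prove that $K\in S[T]$, it suffices to show that $K\in\mathcal O[T]$.

The lines through $b$ partition $U$ into non-empty sets $U_1,\dots,U_s$.
Choose $u_i\in U_i$ and put
\[
 R_i=\prod_{u\in U_i}(T-u\cdot Z),\qquad
 L_i=u_i\cdot A+\theta_b\,(T-u_i\cdot Z).
\]
Each $u\in U_i$ has the form $u_i+\lambda b$, so $L_i(u\cdot Z,Z)=u\cdot A$ by Lemma~\ref{LmA}~(2).
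If $u$ and $u'$ lie in different parts, then $(u-u')\cdot Z$ is a unit of $\mathcal O$.
So the monic polynomials $R_i$ are pairwise comaximal in $\mathcal O[T]$.
By the Chinese remainder theorem, some polynomial in $\mathcal O[T]$ of degree at most $q-2$ is congruent to $L_i$ modulo $R_i$ for every $i$.
It solves the same interpolation problem as $K$, so it equals $K$.

Modulo $b\cdot Z$, the polynomial $R_i$ becomes $(T-u_i\cdot Z)^{|U_i|}$, and it divides $K-L_i$.
Differentiating with respect to $T$ proves the last statement.
\end{proof}

\begin{lm}\label{LmDegree}
The coefficient $\kappa\in\FF_q$ of $T^r$ in $K$ is non-zero, and $p$ does not divide $r$.
\end{lm}

\begin{proof}
By \eqref{EqK} and Lemma~\ref{LmA}~(3), the form $K(0,Z)-f$ is divisible by $u\cdot Z$ for every $u\in U$.
Since $r<q-1$, we get $K(0,Z)=f$.
Now sum \eqref{EqK} over $u\in U$.
The right-hand side vanishes by \eqref{EqVec} with $j=0$.
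Using \eqref{EqScal} on the left-hand side, we obtain
\[
 (q-1)f+\kappa\sum_{u\in U}(u\cdot Z)^r=0.
\]
Hence $\kappa\neq0$ and $\sum_u(u\cdot Z)^r\neq0$.
If $p$ divided $r$, this sum would be the $p$-th power of $\sum_u(u\cdot Z)^{r/p}$, which vanishes by \eqref{EqScal}.
\end{proof}

\begin{lm}\label{LmThird}
We have $3r\geq q+1$.
\end{lm}

\begin{proof}
Let $D$ be the $\FF_q$-linear derivation of $S[T]$ with $DZ_i=A_i$ and $DT=K$.
By \eqref{EqK}, it commutes with each substitution $T\mapsto u\cdot Z$.
Applying it to \eqref{EqK} therefore gives
\begin{equation}\label{EqDK}
 (DK)(u\cdot Z,Z)=u\cdot DA\qquad\text{for all }u\in U.
\end{equation}
By Lemma~\ref{LmDegree}, the polynomial $DK=K\,\partial K/\partial T+\sum_iA_i\,\partial K/\partial Z_i$ has degree exactly $2r-1$ in $T$, with leading coefficient $r\kappa^2$.

Consider the form $E=\det(Z,A,DA)$, of degree $3r$.
For $b\in B$, Lemma~\ref{LmA}~(2) shows that $b\cdot A$ and $b\cdot DA=D(b\cdot A)$ are divisible by $b\cdot Z$.
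So modulo $b\cdot Z$ all three vectors are orthogonal to $b$, and $b\cdot Z$ divides $E$.

Suppose that $3r\leq q$.
Then $E=0$, and by Lemma~\ref{LmA}~(1) there are rational functions $\alpha,\beta$ in $Z$ with $DA=\alpha Z+\beta A$.
By \eqref{EqK} and \eqref{EqDK}, the polynomial $DK-\alpha T-\beta K$ in $T$ has the $q-1$ distinct roots $u\cdot Z$.
Its degree is $2r-1$, since $r\geq2$.
Thus $q\leq2r$, a contradiction.
\end{proof}

\section{The classification}\label{SecFeet}

\subsection{The lines through a point of \texorpdfstring{$B$}{B}}

\begin{lm}\label{LmPencil}
Let $b\in B$, and let $k_1,\dots,k_s$ be the numbers of nuclei on those lines through $b$ that contain a nucleus.
Then $\sum_i(k_i-1)=r-1$, and $b$ lies on exactly $r+1$ secants.
\end{lm}

\begin{proof}
Note that $\sum_i(k_i-1)=q-1-s$.
Modulo $b\cdot Z$, the polynomial $\partial K/\partial T-\theta_b$ has degree exactly $r-1$ in $T$, by Lemma~\ref{LmDegree}.
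By Proposition~\ref{PropK}, it has $s$ distinct elements $u_i\cdot Z$ at which it vanishes to order at least $k_i-1$.
Hence $\sum_i(k_i-1)\leq r-1$, that is, $s\geq q-r$.

Let $\ell_z$ be a line meeting $B$ only in $b$.
By \eqref{EqSame}, $u\cdot z$ takes exactly $s$ values as $u$ ranges over $U$.
The polynomial $R(T,z)$ differs from $T^q-T$.
Indeed, if $\ell_z$ contains a nucleus, then $0$ is a multiple root.
If it does not, then $R(T,z)=T^q-T$ would force $s=q-1$, which we exclude below.

First choose $\ell_z$ through a nucleus.
All roots of $R(T,z)$ lie in $\FF_q$, so they are roots of the non-zero polynomial $R(T,z)-(T^q-T)$.
By Lemma~\ref{LmMoments}, this polynomial has degree at most $q-r$.
Thus $s\leq q-r$.
We conclude that $s=q-r<q-1$ and $\sum_i(k_i-1)=r-1$.

Now suppose that $\ell_z$ contains no nucleus.
Then $R(T,z)$ has $s+1=q-r+1$ distinct roots, namely $0$ and the values $u\cdot z$.
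This is too many for the non-zero polynomial $R(T,z)-(T^q-T)$.
So each of the $q+1-s=r+1$ lines through $b$ without a nucleus is a secant.
\end{proof}

\subsection{Feet and centroids}

\begin{df}
Let $\ell_z$ be a secant.
Its \emph{sections} are the non-empty intersections of $U$ with the parallel planes $x\cdot z=t$ of $\AG(3,q)$.
A section is a \emph{foot} if it consists of one nucleus, and a \emph{segment} if it consists of at least two nuclei that are all collinear in $\PG(2,q)$.
\end{df}

By \eqref{EqSame}, a line containing two nuclei of one section meets $\ell_z$ in a point of $B$, and all nuclei on this line belong to that section.
The next proposition is our counterpart of \cite[Lemma 4.2]{Adr}.

\begin{prop}\label{PropCentroid}
Every secant $\ell_z$ has exactly $r$ sections, and none of them has size divisible by $p$.
There is a point $P_z\notin\ell_z$ such that $\vspan{\sum_{u\in\Gamma}u}=P_z$ for every section $\Gamma$.
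\end{prop}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_n$ be the sections, and let $t_i$ be the value of $u\cdot z$ on $\Gamma_i$.
Then $t_i\neq0$, as $\ell_z$ contains no nucleus.
By Lemma~\ref{LmA}~(2), the vector $A(z)$ is orthogonal to two distinct points of $\ell_z$.
So $A(z)=\mu z$ for some $\mu\in\FF_q$.
By \eqref{EqK}, every $t_i$ is a root of $K(T,z)-\mu T$.
This polynomial has degree $r$ by Lemma~\ref{LmDegree}, so $n\leq r$.

By \eqref{EqScal}, every $\varphi\in\FF_q[T]$ of degree at most $r-1$ satisfies
\begin{equation}\label{EqTest}
 \sum_{u\in U}\varphi(u\cdot z)=-\varphi(0).
\end{equation}
If $n<r$, then $\varphi=\prod_i(T-t_i)$ violates this.
Thus $n=r$.

Now put $\varphi_i=\prod_{j\neq i}(T-t_j)$, which is monic of degree $r-1$.
From \eqref{EqTest} we get $|\Gamma_i|\,\varphi_i(t_i)=-\varphi_i(0)\neq0$, so $p$ does not divide $|\Gamma_i|$.
The function $x\mapsto\varphi_i(x\cdot z)\,x$ is linear on the plane of $\Gamma_i$ and vanishes on the other sections.
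Summing it over $U$ and using \eqref{EqVec}, we find
\[
 \varphi_i(t_i)\sum_{u\in\Gamma_i}u=\sum_{u\in U}(u\cdot z)^{r-1}u.
\]
The right-hand side does not depend on $i$.
The scalar product of the left-hand side with $z$ is $\varphi_i(t_i)\,|\Gamma_i|\,t_i\neq0$.
So this vector spans a point $P_z$ outside $\ell_z$.
\end{proof}

\begin{crl}\label{CrlFeet}
Let $\ell_z$ be a secant.
If one of its sections is a foot, then no other section is a foot or a segment.
Each point of $B\cap\ell_z$ lies on the line of at most one segment.
\end{crl}

\begin{proof}
A foot must be the point $P_z$, so there is at most one foot.
The line of a segment passes through $P_z$, and the segment contains all nuclei on this line.
Hence, if $P_z$ is a nucleus, it lies in every segment, and then it is not a foot unless there are no segments.
Finally, a segment whose line passes through $b\in B\cap\ell_z$ is the set of nuclei on the line joining $b$ and $P_z$.
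\end{proof}

\subsection{Short secants}

Suppose that a section of $\ell_z$ contains three non-collinear nuclei.
The sides of this triangle meet $\ell_z$ in three distinct points of $B$.
We use this observation in both of the following lemmas.

\begin{lm}\label{LmTwo}
If $B$ has a $2$-secant, then $r=2$.
\end{lm}

\begin{proof}
Every section of a $2$-secant is a foot or a segment.
By Corollary~\ref{CrlFeet}, there are at most two sections, so $r\leq2$.
\end{proof}

\begin{lm}\label{LmThree}
If $b\in B$ lies on a $3$-secant, then $q=3r-1$, and no line through $b$ contains more than two nuclei.
\end{lm}

\begin{proof}
Let $\ell_z$ be a $3$-secant meeting $B$ in $b=b_1,b_2,b_3$.
We first show that a non-collinear section $\Gamma$ is a triangle.
If three nuclei of $\Gamma$ were on a line, then this line and the three lines joining them to a nucleus of $\Gamma$ off this line would meet $\ell_z$ in four distinct points of $B$.
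So no three are collinear.
The lines joining one nucleus of $\Gamma$ to the others therefore pass through distinct points $b_i$, and $|\Gamma|\leq4$.

Suppose that $\Gamma=\{u,u+v,u+w,u+y\}$.
Then each $b_i$ lies on two opposite sides of this quadrangle.
Hence $y-v$, $y-w$, and $y$ are multiples of $w$, $v$, and $v-w$ respectively.
As $v$ and $w$ are independent, the first two conditions give $y=v+w$, and the third gives $p=2$.
But then $p$ divides $|\Gamma|$, contradicting Proposition~\ref{PropCentroid}.

So each section is a foot, a segment, or a triangle.
Every line through $b_i$ with at least two nuclei is a side of one of these triangles or the line of a segment.
Each triangle has exactly one side through $b_i$, and this side contains exactly two nuclei.
We distinguish two cases.

\smallskip
\noindent\underline{Case 1. No section is a foot.}

Suppose there are $c$ segments and $r-c$ triangles.
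Let $k_i$ be the size of the segment whose line passes through $b_i$, and put $k_i=1$ if there is none.
Lemma~\ref{LmPencil} gives $(r-c)+(k_i-1)=r-1$, so $k_1=k_2=k_3=c$.
In particular $c\geq1$.
Then some $k_i$ is at least $2$, so all of them are, and $c=3$.
It follows that $q-1=3(r-3)+9=3r$, contradicting Lemma~\ref{LmThird}.

\smallskip
\noindent\underline{Case 2. Some section is a foot.}

By Corollary~\ref{CrlFeet}, the other $r-1$ sections are triangles.
Hence $q-1=1+3(r-1)$, and every line through $b$ contains at most two nuclei.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The sets in the two constructions are not lines and have at least $q-1$ nuclei.
By Result~\ref{ResBW}, they have exactly $q-1$.

Conversely, let $B$ have exactly $q-1$ nuclei.
By Lemma~\ref{LmCollinear}, we may assume that the nuclei are not collinear, so that all results above apply.

Suppose that $r\geq3$.
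Then $B$ has no $2$-secants, by Lemma~\ref{LmTwo}.
Take $b\in B$.
By Lemma~\ref{LmPencil}, the other $q$ points of $B$ lie on $r+1$ secants through $b$.
Since $q<3(r+1)$ by Lemma~\ref{LmThird}, one of these is a $3$-secant.
Thus Lemma~\ref{LmThree} applies to every point of $B$.
So $q=3r-1$, and by Lemma~\ref{LmPencil} each point of $B$ is collinear with exactly $r-1$ pairs of nuclei.
Every pair of nuclei is collinear with exactly one point of $B$, whence
\[
 \frac{(q-1)(q-2)}2=(q+1)(r-1)=\frac{(q+1)(q-2)}3.
\]
This gives $q=5$ and $r=2$, a contradiction.

Therefore $r=2$.
Then $q\leq5$ by Lemma~\ref{LmThird}, and $q$ is odd by Lemma~\ref{LmDegree}.
As $q\geq4$, we have $q=5$.
Write $U=\{u_1,u_2,u_3,u_4\}$.
By Lemma~\ref{LmPencil}, no three nuclei are collinear, and each point of $B$ lies on a line through two nuclei.
Hence $u_1,u_2,u_3$ is a basis, and $B$ consists of the points $\vspan{u_i-u_j}$ by Lemma~\ref{LmLift}.
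Finally, $u_1+u_2+u_3+u_4=0$ by \eqref{EqVec}.
This is Construction~\ref{ConDes}.
\end{proof}

\section{Conclusion}\label{SecConcl}

We have shown that $q-1$ nuclei are always collinear, with one exception in $\PG(2,5)$.
Our proof uses that the values $u\cdot z$ fill all of $\FF_q^*$ when $\ell_z$ is external, so it does not directly apply to sets with fewer nuclei.

\begin{prob}
What is the largest possible number of nuclei of a set of $q+1$ points that is not a line, if the nuclei are not collinear?
\end{prob}

For $q\neq5$, Theorem~\ref{ThmMain} shows that the answer is at most $q-2$.
For odd $q\geq5$ it is at least $(q+1)/2$, as the following standard use of the group of a conic shows.
Identify $\AG(2,q)$ with $\FF_{q^2}$, and the direction of $x\neq0$ with $x^{q-1}$.
Let $H$ be the subgroup of index $2$ in the conic $C=\{x: x^{q+1}=1\}$.
The line through distinct $x,y\in C$ has direction $-1/(xy)$.
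So if $B$ consists of $C\setminus H$ and the directions in $-H$, then every point of $H$ is a nucleus of $B$.

Blokhuis \cite{Bnuclei} extended Result~\ref{ResBW} to larger sets.
For a set $B$ of $q+k$ points in $\AG(2,q)$, $k\geq1$, at most $k(q-1)$ points outside $B$ have the property that every line through them meets $B$.

\begin{prob}
Classify the sets attaining this bound for $k\geq2$.
\end{prob}

\end{document}
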